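# Short proofs of the Miatello–Rossetti theorems on $p$-isospectral flat manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Miatello–Rossetti multiplicity formula and isospectrality criterion from a single pull-back identity, for any finite group of isometries of a flat torus. The terms of the formula assemble into weights that are multiplicative under products. Two identities between weights then give every kind of isospectral pair announced in the abstract of their paper, and determine the exact degrees in which each pair is isospectral.

## §1. Introduction

In [MR, Theorem 3.1], Miatello and Rossetti computed the multiplicities of the Hodge Laplacian on a compact flat manifold and deduced a criterion for two such manifolds to be $p$-isospectral, that is, to have the same spectrum on $p$-forms. They applied it to build pairs that are isospectral in some degrees only. This note shortens the proof of the theorem and gives a much shorter route to its principal applications. No result of [MR] is assumed.

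Section 3 proves the theorem in full. The original proof is already brief, and ours keeps its principle, which is to take the trace of an average. We have not found a proof on a different principle. The simplification is to treat all forms of one frequency as a single block. This removes the separate discussion of functions, the basis of forms, the matrix coefficients of exterior powers, and all inner products and volumes.

The larger saving comes in Sections 4 and 5, where we obtain pairs of compact flat $n$-manifolds $M,M'$ of the following kinds.

– For each even $n\ge4$, a non-homeomorphic pair that is $p$-isospectral exactly for $p=n/2$ (Example 4.1).

– For each $n\ge3$, a $0$-isospectral pair with $\beta_p(M)>\beta_p(M')$ for $0<p<n$. When $n$ is even, $M$ is Kähler and $M'$ has no Kähler structure (Example 5.2). There is also a hyperkähler version (Example 5.4).

– For each even $n\ge4$, a pair that is $p$-isospectral exactly for odd $p$, has holonomy groups $\mathbb Z_4$ and $\mathbb Z_2^2$, and has exactly one orientable member (Example 5.3).

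Several ideas are borrowed. Averaging traces over an eigenspace is also Ikeda's proof of Sunada's theorem; see [RSW], which states the multiplicity formula for orbifolds as well. Our generating function is the flat analogue of the Molien-type series used for spherical space forms in [Ik] and [DD]. Heat traces of flat manifolds were written in terms of theta functions in [MR2] and [MP]. Section 5 starts from the 3-manifolds Tetra and Didi of Doyle and Rossetti [DR], who point out that their isospectrality can be deduced from [MR]. What we add is to twist that pair by two arbitrary involutions and compare all degrees in one identity.

## §2. Preliminaries

Let $T=\Lambda\backslash\mathbb R^n$ be a flat torus and $\Lambda^*$ the dual lattice. We write $T^n$ when $\Lambda=\mathbb Z^n$. An isometry of $T$ has the form
$$g=BL_b:x\mapsto B(x+b),$$
where $B\in O(n)$ preserves $\Lambda$, hence $\Lambda^*$, and $b$ is determined modulo $\Lambda$.

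If a finite group $G$ of isometries acts freely, then $G\backslash T$ is a compact flat manifold. Its forms are the $G$-invariant forms on $T$, and its holonomy group consists of the linear parts $B$. If the action is not free, we take the invariant forms as the definition of forms on $G\backslash T$.

A Bieberbach group $\Gamma$ is a discrete, cocompact, torsion-free group of isometries of $\mathbb R^n$. Its translations form a lattice $\Lambda$, normal and of finite index (see [Ch]). Thus $M_\Gamma=\Gamma\backslash\mathbb R^n$ equals $G\backslash T$ with $G=\Lambda\backslash\Gamma$, and $BL_b\mapsto B$ identifies $G$ with the holonomy group $F$.

We use complex forms, which does not affect multiplicities. Put $f_v(x)=e^{2\pi i\,v\cdot x}$. Every smooth form on $T$ has a unique Fourier expansion $\sum_{v\in\Lambda^*}f_v\alpha_v$, with constant forms $\alpha_v$, and it may be differentiated termwise. The Hodge Laplacian $\Delta=dd^*+d^*d$ acts on coefficients as $-\sum_j\partial_j^2$, so it multiplies the term $f_v\alpha_v$ by $4\pi^2\|v\|^2$.

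The examples also use two facts from Hodge theory (see [We]). The multiplicity of $0$ on $p$-forms is the Betti number $\beta_p$. On a compact Kähler manifold the complex structure preserves the harmonic $1$-forms, so $\beta_1$ is even, and it is divisible by $4$ in the hyperkähler case.

## §3. The spectrum of a torus quotient

Let $G$ be any finite group of isometries of $T$. Fix $0\le p\le n$ and $\mu\ge0$, and let $d_{p,\mu}$ be the multiplicity of $4\pi^2\mu$ on the $p$-forms of $G\backslash T$. Let $\operatorname{tr}_p(B)$ be the trace of $B$ on $\bigwedge^p\mathbb R^n$. It is also the trace of the transposed map $B^*$ on the space $W$ of constant $p$-forms.

By Fourier expansion, the $4\pi^2\mu$-eigenspace on $T$ is the finite sum
$$H=\bigoplus_{v\in\Lambda^*,\ \|v\|^2=\mu}f_vW .$$
For $g=BL_b$ and $\alpha\in W$, the equality $Bv\cdot B(x+b)=v\cdot x+v\cdot b$ gives
$$g^*(f_{Bv}\,\alpha)=e^{2\pi i\,v\cdot b}\,f_v\,B^*\alpha. \tag{3.1}$$
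So $g^*$ permutes the summands of $H$. Only those with $Bv=v$ contribute to its trace, and each contributes $e^{2\pi i\,v\cdot b}\operatorname{tr}_p(B)$. The average $|G|^{-1}\sum_g g^*$ maps $H$ into $H^G$ and is the identity on $H^G$. Its trace is therefore $\dim H^G=d_{p,\mu}$. This establishes formula (3.2) below.

**Theorem 3.1.** *For every finite group $G$ of isometries of $T$,*
$$d_{p,\mu}=\frac1{|G|}\sum_{g=BL_b\in G}\operatorname{tr}_p(B)\,e_{\mu,g},
\qquad
e_{\mu,g}=\sum_{\substack{v\in\Lambda^*,\ \|v\|^2=\mu\\ Bv=v}}e^{2\pi i\,v\cdot b}. \tag{3.2}$$
*In particular, let $\Gamma$ be a Bieberbach group with holonomy group $F$, and write $e_{\mu,B}(\Gamma)=e_{\mu,BL_b}$ for $BL_b\in\Gamma$. Then*
$$d_{p,\mu}(\Gamma)=\frac1{|F|}\sum_{B\in F}\operatorname{tr}_p(B)\,e_{\mu,B}(\Gamma). \tag{3.3}$$
*Let $\Gamma'$ be a second Bieberbach group of dimension $n$, with holonomy group $F'$. If a bijection $B\mapsto B'$ from $F$ to $F'$ satisfies*
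$$\operatorname{tr}_p(B)\,e_{\mu,B}(\Gamma)=\operatorname{tr}_p(B')\,e_{\mu,B'}(\Gamma')$$
*for all $B$ and $\mu$, then $M_\Gamma$ and $M_{\Gamma'}$ are $p$-isospectral.*

Formula (3.3) is the case $G=\Lambda\backslash\Gamma$. In the last assertion $|F|=|F'|$, and the two sums (3.3) agree term by term. ∎

**Remark 3.2.** Only two ingredients remain, and each is visible in the statement. The case $G=1$ is the spectrum of a torus. The case $\mu=0$ is the character formula for $\dim W^G$.

The argument also covers twisted bundles, as in [MR, Remark 3.8]. Let $\pi$ be a finite-dimensional representation of $G$, and consider vector-valued functions with $\omega(gx)=\pi(g)\omega(x)$. Replacing $B^*$ by $\pi(g^{-1})$ in (3.1) gives (3.2) with $\operatorname{tr}\pi(g^{-1})$ in place of $\operatorname{tr}_p(B)$.

**Definition 3.3.** The *weight* of an isometry $g=BL_b$ of $T$ is
$$w(g)=\det(I+tB)\sum_{v\in\Lambda^*,\ Bv=v}e^{2\pi i\,v\cdot b}\,q^{\|v\|^2}.$$
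For $M=G\backslash T$ we put $Z(M)=\sum_{p,\mu}d_{p,\mu}\,t^pq^\mu$.

These are polynomials in $t$ whose coefficients are formal series in $q$, with finitely many exponents below any bound. A product of nonzero such series is nonzero, as their lowest terms show.

Since $\det(I+tB)=\sum_p\operatorname{tr}_p(B)t^p$, formula (3.2) gives the first of the rules
$$Z(G\backslash T)=\frac1{|G|}\sum_{g\in G}w(g),\qquad w(g_1\times g_2)=w(g_1)\,w(g_2). \tag{3.4}$$
The second holds on a Riemannian product of tori because both the determinant and the sum factor.

Two manifolds are $p$-isospectral exactly when the coefficient of $t^p$ in $Z(M)-Z(M')$ vanishes. The constant term of that coefficient is $\beta_p(M)-\beta_p(M')$.

Set
$$\theta=\sum_{m\in\mathbb Z}q^{m^2}=1+2q+\cdots,\qquad \varphi=\sum_{m\in\mathbb Z}(-1)^mq^{m^2}=1-2q+\cdots,$$
and let $J(x,y)=(-y,x)$ be the quarter turn of $T^2$.

**Lemma 3.4.** *The following isometries have the indicated weights.*

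| Isometry | Weight |
|---|---|
| the identity of $\mathbb R/\mathbb Z$ | $(1+t)\theta$ |
| $x\mapsto x\pm\frac12$, on $\mathbb R/\mathbb Z$ or on $\mathbb R/2\mathbb Z$ | $(1+t)\varphi$ |
| a reflection $x\mapsto c-x$ of any circle | $1-t$ |
| $J^{\pm1}$ | $1+t^2$ |

*Proof.* In the last two rows only $v=0$ is fixed. On $\mathbb R/\mathbb Z$ the first two rows are the definition. On $\mathbb R/2\mathbb Z$ the sum is $\sum_m i^{\pm m}q^{m^2/4}$. The terms $m$ and $-m$ cancel for odd $m$, and the even terms give $\varphi$. ∎

## §4. Isospectral pairs with diagonal holonomy

On $\mathbb R/\mathbb Z$ write $h(x)=x+\frac12$ and $r(x)=-x$. A product of maps has no fixed point if one factor is a nontrivial translation of a circle. This is the only test for freeness that we need.

**Example 4.1.** Let $n\ge4$ be even. Let $M$ and $M'$ be the quotients of $T^n$ by the free involutions
$$h\times r\times I_{n-2}\qquad\text{and}\qquad h\times r\times(-I_{n-2}).$$
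These are the two extreme members of the family in [MR, Example 4.1]. Put $P(t)=(1+t)^{n-1}(1-t)$. By (3.4) and Lemma 3.4,
$$Z(M)-Z(M')=\tfrac12\,\varphi\,\bigl(P(t)\,\theta^{n-2}-P(-t)\bigr). \tag{4.1}$$
The coefficient of $t^p$ in $P$ is $\binom{n-1}{p}-\binom{n-1}{p-1}=\frac{n-2p}{n}\binom np$. Hence the coefficient of $t^p$ in (4.1) is
$$\frac{n-2p}{2n}\binom np\,\varphi\,\bigl(\theta^{n-2}-(-1)^p\bigr).$$
As $\theta^{n-2}$ is not constant, this vanishes exactly for $p=n/2$. For $p=1$ its constant term is $\beta_1(M)-\beta_1(M')=n-2$, so the manifolds are not homeomorphic.

## §5. Isospectral pairs with non-diagonal holonomy

On $X=(\mathbb R/\mathbb Z)^2\times\mathbb R/2\mathbb Z$ consider the isometries of [DR]:
$$\begin{aligned}
\tau(x,y,z)&=(-y,\ x,\ z+\tfrac12),\\
\rho_1(x,y,z)&=(x+\tfrac12,\ -y,\ -z),\\
\rho_2(x,y,z)&=(-x,\ y+\tfrac12,\ 1-z).
\end{aligned}$$
All three preserve orientation. The map $\tau$ has order $4$, the $\rho_i$ are commuting involutions, and
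$$\tau^2(x,y,z)=(-x,-y,z+1),\qquad \rho_1\rho_2(x,y,z)=(\tfrac12-x,\tfrac12-y,z+1). \tag{5.1}$$

**Proposition 5.1.** *Let $Y$ be a flat torus, possibly a point, and let $\sigma,\sigma'$ be isometries of $Y$ with $\sigma^2=\sigma'^2=I$. Then*
$$M=\langle\tau\times\sigma\rangle\backslash(X\times Y),\qquad M'=\langle\rho_1\times\sigma',\ \rho_2\times\sigma'\rangle\backslash(X\times Y)$$
*are compact flat manifolds with holonomy groups $\mathbb Z_4$ and $\mathbb Z_2^2$, and*
$$Z(M)-Z(M')=\tfrac12(1+t)\,\varphi\,\bigl[(1+t^2)\,w(\sigma)-(1-t)^2\,w(\sigma')\bigr]. \tag{5.2}$$

*Proof.* The two groups are
$$\{I,\ \tau^2\times I,\ \tau\times\sigma,\ \tau^{-1}\times\sigma\},\qquad \{I,\ \rho_1\rho_2\times I,\ \rho_1\times\sigma',\ \rho_2\times\sigma'\}.$$
Each element other than $I$ translates a circle factor of $X$ nontrivially and has a nontrivial linear part. This gives freeness and the holonomy groups.

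By (5.1), both $\tau^2$ and $\rho_1\rho_2$ are products of two reflections with the same translation, so their weights agree. Thus the first two elements of each group cancel in the difference. For the others, Lemma 3.4 gives
$$w(\tau^{\pm1})=(1+t^2)(1+t)\varphi,\qquad w(\rho_1)=w(\rho_2)=(1-t)^2(1+t)\varphi .$$
Now apply (3.4). ∎

**Example 5.2.** For $n\ge3$ take $Y=T^{n-3}$ and $\sigma=\sigma'=I$. The manifolds are the products of Tetra and Didi with a torus, and (5.2) reads
$$Z(M)-Z(M')=t\,(1+t)^{n-2}\,\varphi\,\theta^{n-3}.$$
They are therefore $p$-isospectral exactly for $p=0$ and $p=n$, and
$$\beta_p(M)-\beta_p(M')=\binom{n-2}{p-1}>0\qquad(0<p<n).$$

Suppose $n$ is even. The holonomy of $M$ is generated by $\operatorname{diag}(J,I_{n-2})$, which commutes with the orthogonal complex structure $\operatorname{diag}(J,\dots,J)$. So $M$ is Kähler. Then $\beta_1(M')=\beta_1(M)-1$ is odd, and $M'$ has no Kähler structure.

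**Example 5.3.** For $n=2k+4$ with $k\ge0$, take $Y=T^{2k+1}$, $\sigma=\operatorname{diag}(I_k,-I_{k+1})$ and $\sigma'=-\sigma$. Since $\det\sigma'=-\det\sigma$, exactly one of $M,M'$ is orientable. Here (5.2) reads
$$Z(M)-Z(M')=\tfrac12\,\varphi\,\theta^k\,\bigl[(1+t^2)(1-t^2)^{k+1}-(1-t^2)^{k+2}\,\theta\bigr].$$
No odd power of $t$ occurs. For $0\le2j\le n$, the coefficient of $t^{2j}q$ in the bracket is $-2(-1)^j\binom{k+2}{j}\ne0$. Hence the manifolds are $p$-isospectral exactly for odd $p$. This gives, in every even dimension $n\ge4$, the phenomena shown in dimensions $8$ and $4$ in [MR, Examples 5.6 and 5.8].

All the claims in the abstract of [MR] are now proved. The next two examples recover further features of that paper.

**Example 5.4.** We use the doubling device of [MR, Example 5.3]. Let $n=4k\ge8$. Let $\langle\tau\rangle$ and $\langle\rho_1,\rho_2\rangle$ act on $X\times X\times T^{n-6}$, diagonally on $X\times X$ and trivially on the last factor. The actions are free; call the quotients $M$ and $M'$. The weights on $X$ are now squared, so
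$$Z(M)-Z(M')=\tfrac12(1+t)^{n-4}\varphi^2\theta^{n-6}\bigl[(1+t^2)^2-(1-t)^4\bigr].$$
The bracket is $4t+O(t^2)$. Thus the pair is $0$-isospectral and $\beta_1(M)-\beta_1(M')=2$.

After reordering coordinates, the holonomy of $M$ is generated by $\operatorname{diag}(J,J,I_{n-4})$. This is left multiplication by $\operatorname{diag}(i,1,\dots,1)$ on $\mathbb H^k$, which commutes with right multiplication by quaternions. So $M$ is hyperkähler. Then $\beta_1(M')\equiv2\pmod4$, and $M'$ has no hyperkähler structure.

**Example 5.5.** The pair of [MR, Example 5.1] has the extra property that both holonomy groups are $\mathbb Z_4\times\mathbb Z_2$. Let $s(x)=x+\frac14$ on $\mathbb R/\mathbb Z$. The cancellation in Lemma 3.4 gives $w(s^{\pm1})=(1+t)\varphi(q^4)$. Writing products as tuples, the two groups acting on $T^6$ have the commuting generators
$$G:\ (J,J,s,1),\ (J^2,I_2,1,h);\qquad G':\ (J,1,r,r,s),\ (J^2,r,h,rh,1).$$
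Up to inversion, their nontrivial elements are as follows.

| Order | $G$ | $G'$ |
|---|---|---|
| 2 | $(J^2,J^2,h,1)$ | $(J^2,r,h,rh,1)$ |
| 2 | $(J^2,I_2,1,h)$ | $(J^2,1,1,1,h)$ |
| 2 | $(I_2,J^2,h,h)$ | $(I_2,r,h,rh,h)$ |
| 4 | $(J,J,s,1)$ | $(J,1,r,r,s)$ |
| 4 | $(J^{-1},J,s,h)$ | $(J^{-1},r,rh,h,s)$ |

Each entry has a factor $h$ or $s$ and a nontrivial linear part. So the quotients $M,M'$ are manifolds with the stated holonomy. Since $J^2=r\times r$ and $rh$ is a reflection, the weights agree in the first three rows. In the last two rows, and likewise for the inverses, a quarter turn is exchanged for two reflections. As $(1+t^2)-(1-t)^2=2t$, we get
$$Z(M)-Z(M')=\tfrac12\,t\,(1+t^2)(1+t)^2\,\varphi(q^4)\,(\theta+\varphi).$$
The part constant in $q$ is $t+2t^2+2t^3+2t^4+t^5$. Hence the pair is $p$-isospectral exactly for $p=0,6$, and $\beta_p(M)>\beta_p(M')$ in all other degrees. Taking products with $T^{n-6}$ multiplies the difference by $(1+t)^{n-6}\theta^{n-6}$, which gives the corresponding statement for every $n\ge6$.

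**Remark 5.6.** The constructions in [MR] use a criterion for torsion-freeness, identities for Krawtchouk polynomials, tables of $p$-traces, and separate computations of Betti numbers or selected eigenvalues. None of these is needed above, because one factored difference shows both where the spectra agree and where they differ.

Two of the conclusions have other proofs in the later literature. Gordon and Rossetti [GR, Theorem 1.3] obtain the middle-degree isospectrality in Example 4.1 from the Hodge star, without flatness; that argument does not address the other degrees. Doyle and Rossetti [DR] prove the case $n=3$ of Example 5.2 by matching eigenfunctions, with two exceptional families treated separately, and they outline a second proof by the Selberg trace formula. Here the cancellation of odd terms in Lemma 3.4 takes the place of both arguments.
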